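# Estimation of the superposition measure in supOU and supCOGARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the superposition measure of a multi-factor volatility model can be recovered from $n$ returns, observed at distance $\Delta$ over a time span $T=n\Delta$. For the supOU model with jump activity index $\alpha\in[0,1)$, the minimax risk in Wasserstein distance is
$$T^{-1/2}\Delta^{\alpha\theta/2}+\Delta^{\theta},\qquad \theta=\frac{2-\alpha}{(2+\alpha)^2},$$
up to factors $n^{o(1)}$. This holds for all $\Delta\le1\le T$, with or without long memory. In particular, if $\alpha>0$, the whole measure can be estimated at a polynomial rate from prices on a fixed time interval. We also treat the three supCOGARCH models, driven by a Brownian motion plus a compound Poisson process. The first admits no uniformly consistent estimator, the second has a logarithmic optimal rate, and the third has the rate $T^{-1/2}+\Delta^{1/2}$.

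## 1 Introduction

Volatility shocks die out at many different speeds, which a single Ornstein–Uhlenbeck (OU) factor cannot reproduce. Barndorff-Nielsen [2] and Barndorff-Nielsen and Shephard [3] therefore gave each shock its own decay rate. In the resulting supOU model, the volatility $V$ and the log price $G$ are
$$V_t=\int_{(-\infty,t]}\int_{(0,\infty)}e^{-\lambda(t-s)}\,\Lambda(ds,d\lambda),\qquad dG_t=\sqrt{V_t}\,dB_t, \tag{1.1}$$
where $\Lambda$ is a positive Lévy basis and $B$ an independent Brownian motion. The law $\pi$ of the rates $\lambda$ is the *superposition measure*. It determines the number of factors, their time scales, and whether there is long memory.

Behme, Chong and Klüppelberg [4] carried this idea over to the COGARCH process of [14]. They randomized its jump scale according to a measure $\pi$ in three different ways. In [4, Section 5] they single out the estimation of $\pi$ as the main statistical task, point out that multi-factor models lack a standard method for it, and leave the problem open.

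For the supOU model, finitely many atoms are fitted to the autocovariances in [3]. Moment estimators for a gamma distributed $\pi$ are studied in [20], and their asymptotic normality is proved in [7] under conditions that exclude long memory. Bayesian nonparametric algorithms are given in [9, 10]. In the related disaggregation problem for a directly observed sum of autoregressions, nonparametric estimators use of the order of $\log n$ sample autocovariances; see [16, 17]. Since the autocovariance is a Laplace transform, such methods face a severely ill-posed inversion. We know of no convergence rate, and no lower bound, for nonparametric estimation of $\pi$ from prices in any of these models.

We show that high-frequency prices allow one to bypass the Laplace inversion. A jump of size $y$ in (1.1) changes the slope of $V$ by $-\lambda y$. Every jump whose change of slope is visible thus provides a noisy draw from $\pi$, and these draws are independent however long the memory of $V$ is. The difficulty is that $V$ is latent and may jump infinitely often in every interval. Our main result, Theorem 3.1, finds the exact limit of visibility and with it the minimax exponent for every sampling scheme. Theorems 3.5–3.7 answer the question of [4] for jumps of finite activity.

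Several ingredients have precedents.

- The fast estimation of the drift of an observed pure-jump process, and the use of median-type estimators for it, go back to [1, 19].
- Balancing a latent volatility signal against the noise in the returns is familiar from [6, 11].
- Local estimates of volatility jumps are used in [12, 13].
- Our bias correction is a form of indirect inference [8].
- The use of signed kernels to compare experiments appears in [18].
- Our lower bounds combine moment matching, as in [21], with integration by parts in the jumps, as in [5].

Section 2 fixes the models and the loss. Section 3 states the results for each model, and Section 4 compares them. All proofs are in Section 5.

## 2 Notation and Preliminaries

We write $\mu(f)=\int f\,d\mu$ and $\|\mu\|$ for the total variation norm. The Wasserstein distance $\mathcal W(\pi,\pi')$ is the supremum of $\pi(f)-\pi'(f)$ over all 1-Lipschitz $f$. It equals the minimum of $\mathbb E|\lambda-\lambda'|$ over all couplings of $\pi$ and $\pi'$. For a Poisson process $\xi$ with intensity $\mu$ and $F\ge0$, Mecke's formula [15, Thm. 4.1] gives
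$$\mathbb E\sum_{x\in\xi}F(x,\xi\setminus\{x\})=\int\mathbb E F(x,\xi)\,\mu(dx).$$

### 2.1 The supOU model

Let $(s_i,y_i,\lambda_i)$ be the points of a Poisson process with intensity $ds\,\nu(dy)\,\pi(d\lambda)$. We call the coordinates *time*, *size* and *mark*. Then (1.1) reads $V_t=\sum_{s_i\le t}y_ie^{-\lambda_i(t-s_i)}$.

We assume that $\nu\ne0$, that $\int y^p\,\nu(dy)<\infty$ for all $p\ge1$, and that one of the following cases holds.

- $\alpha=0$: the measure $\nu$ is finite.
- $\alpha\in(0,1)$: for some $c,C,y_0>0$, we have $\nu([y,\infty))\le Cy^{-\alpha}$ for all $y>0$, and $\nu(dy)\ge cy^{-1-\alpha}dy$ on $(0,y_0)$.

The decay rates are bounded, and we choose the unit of time so that the bound is one. For a fixed $K\ge3$, the parameter space is
$$\mathcal P=\Big\{\pi \text{ a probability measure on }(0,1]\colon \int\lambda^{-1}\pi(d\lambda)\le K\Big\}.$$
The $p$-th cumulant of $V_0$ is $\int y^p\nu(dy)\int(p\lambda)^{-1}\pi(d\lambda)$. Hence every moment of $V_0$ is bounded on $\mathcal P$.

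### 2.2 The supCOGARCH models

Let $L=B+J$, where $J$ is a compound Poisson process independent of $B$. Its jumps are centred and have a bounded density and moments of all orders. Put $S=[J,J]$, with Lévy measure $\nu_S$ and jumps $y_i$ at times $s_i$. For $\beta,\eta>0$, the stationary COGARCH process is
$$V^\varphi_t=\beta\int_{-\infty}^te^{-\eta(t-s)}\prod_{s<s_i\le t}(1+\varphi y_i)\,ds. \tag{2.1}$$
This is a power series in $\varphi$ with nonnegative coefficients.

Fix $\bar\varphi>0$ in the stationarity region, that is, with $\int\log(1+\bar\varphi y)\,\nu_S(dy)<\eta$. For a probability measure $\pi$ on $[0,\bar\varphi]$, the three volatility processes of [4] are
$$\bar V^{(1)}_t=\sum_i\pi(\{\varphi_i\})V_t^{\varphi_i},\qquad \bar V^{(2)}_t=\int V_t^\varphi\,\pi(d\varphi),\qquad \bar V^{(3)}_t=\frac\beta\eta+\sum_{s_i\le t}e^{-\eta(t-s_i)}\varphi_iV^{\varphi_i}_{s_i-}y_i .$$
In the first model, $\pi$ has finite support and the summands are driven by independent copies of $L$. In the third, the marks $\varphi_i$ are i.i.d. with law $\pi$ and independent of $L$. The price solves $dG_t=(\bar V_{t-})^{1/2}dL_t$, where the first model uses the first copy of $L$.

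We need the following facts; cf. [4, Sections 2.2 and 5]. Both $\bar V^{(2)}$ and $\bar V^{(3)}$ lie between $\beta/\eta$ and $V^{\bar\varphi}$. Between jumps, all these processes solve
$$\dot v=\beta-\eta v. \tag{2.2}$$
There is $\kappa\in(0,1)$ such that $\mathbb E(V_0^{\bar\varphi})^\kappa<\infty$ and the $\kappa$-th moment of $e^{-\eta t}\prod_{0<s_i\le t}(1+\bar\varphi y_i)$ decays exponentially. Let $V^{\varphi,H}_t$ be the part of (2.1) with $s>t-H$. Since the product over a unit interval has all moments,
$$\mathbb E\sup_{0\le t\le1}(V_t^{\bar\varphi})^\kappa<\infty,\qquad \mathbb E\sup_{0\le t\le1}(V_t^{\bar\varphi}-V_t^{\bar\varphi,H})^\kappa\le Ce^{-cH}. \tag{2.3}$$
We do not assume that the volatility has a finite mean.

### 2.3 Observations and risk

We observe the returns $Y_j=G_{j\Delta}-G_{(j-1)\Delta}$ for $1\le j\le n$, where $\Delta\le1\le T=n\Delta$. The minimax risk is
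$$\inf_{\hat\pi}\sup_\pi\mathbb E_\pi\mathcal W(\hat\pi,\pi).$$
We denote it by $\mathcal R$ in the supOU model and by $\mathcal R^{(i)}$ in the supCOGARCH $i$ model. Estimators may be randomized, and all characteristics other than $\pi$ are fixed and known.

In each model, the returns are independent and Gaussian given all jumps and marks. In the supOU model, $\Delta^{-1/2}Y_j$ then has law $N(0,v_j)$, where $v_j$ is the average of $V$ over the $j$-th sampling interval.

## 3 Minimax rates for the superposition measure

### 3.1 The supOU model

Proofs for this subsection are in Sections 5.1–5.3.

**Theorem 3.1.** *Let $\theta=(2-\alpha)/(2+\alpha)^2$ and $r=T^{-1/2}\Delta^{\alpha\theta/2}+\Delta^\theta$. For every $\varepsilon>0$ and all sufficiently large $n$, uniformly in $\Delta\le1\le T$,*
$$n^{-\varepsilon}r\le\mathcal R\le n^\varepsilon r .$$

Three regimes are contained in this statement.

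- For fixed $\Delta$, no estimator converges at a polynomial rate.
- For fixed $T$ and $\alpha>0$, the optimal rate is $n^{-\alpha(2-\alpha)/(2(2+\alpha)^2)+o(1)}$.
- In general, a longer time span improves the exponent exactly up to $T=\Delta^{-(2-\alpha)\theta}$.

**Example 3.2.** Gamma marginals correspond to a finite $\nu$ with exponential jumps. Then $r=T^{-1/2}+\Delta^{1/2}$, and the best design for $n$ observations gives $n^{-1/4}$. Inverse Gaussian marginals correspond to $\alpha=1/2$, and $r=T^{-1/2}\Delta^{3/50}+\Delta^{6/25}$.

If $\pi(d\lambda)=a\lambda^{a-1}d\lambda$ with $1<a<2$, the autocovariance of $V$ decays like $t^{1-a}$. The mean of $\pi$ is $a/(a+1)$, so the upper bound transfers to $a$, locally uniformly. In the inverse Gaussian model, the long memory exponent can therefore be estimated consistently from the prices on $[0,1]$.

The optimal estimator uses $\nu$ to correct its bias. Without the correction we still have the following.

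**Proposition 3.3.** *There are $c>0$ and a weighted empirical measure $\tilde\pi$ such that*
$$\sup_{\pi\in\mathcal P}\mathbb E_\pi\mathcal W(\tilde\pi,\pi)\le C\big(T^{-1/2}\Delta^{c\alpha}+\Delta^c\big).$$
*It depends on $\nu$ only through $\alpha$ and, if $\alpha=0$, through a number $u_*$ with $\nu([3u_*,4u_*])>0$.*

Both halves of Theorem 3.1 use the next result. It replaces returns by observations of $v_j$ with additive noise of constant variance, and it needs no regularity of the volatility path.

**Proposition 3.4.** *For $k\in\mathbb N$ and $\sigma>0$ there are Markov kernels, not depending on $v$, which for every $v>0$ map*

*(a) $N(0,v)$ to a law within $C_k(v/\sigma)^k$ of $N(v,\sigma^2)$ in total variation;*

*(b) $N(v,\sigma^2)$ to a law within $C_k(\sigma/v)^k$ of $N(0,v)$ in total variation.*

### 3.2 The supCOGARCH models

The next three theorems are proved in Section 5.4.

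**Theorem 3.5.** *There is $c>0$ such that $\mathcal R^{(1)}\ge c$ for all $n$ and $\Delta$.*

**Theorem 3.6.** *For large $n$ we have $\mathcal R^{(2)}\ge c/\log n$, uniformly in $\Delta\le1\le T$. If $n^\varepsilon\le T\le n^{1-\varepsilon}$ for some $\varepsilon>0$, then also $\mathcal R^{(2)}\le C_\varepsilon/\log n$.*

**Theorem 3.7.** *For every $\varepsilon>0$ and all sufficiently large $n$, uniformly in $\Delta\le1\le T$,*
$$n^{-\varepsilon}(T^{-1/2}+\Delta^{1/2})\le\mathcal R^{(3)}\le n^{\varepsilon}(T^{-1/2}+\Delta^{1/2}).$$
*The upper bound is attained by an estimator that does not use the law of $J$.*

## 4 Comparison and conclusions

**Remark 4.1.** (a) The exponent $\theta$ arises in two steps. Jumps of size at least $a$ are about $a^\alpha$ apart. On such a stretch, $V$ is measured with error $(\Delta/a^\alpha)^{1/2}$. The smallest visible jumps therefore have size $a_0=\Delta^{1/(2+\alpha)}$.

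A stretch of length $a_0^\alpha$ gives the slope of $V$ with error $a_0^{1-\alpha}$. A median over a longer stretch of length $a^\alpha$ reduces this error by the factor $(a_0/a)^{\alpha/2}$. The result equals $a$ at $a_1=\Delta^\theta$. Thus about $Ta_1^{-\alpha}$ marks are visible, and the mark of a large jump is resolved up to $a_1$. These are the two terms of $r$.

(b) The three supCOGARCH models have similar moments and tails [4], but differ sharply as statistical models. In the first, many small factors average out. In the second, each jump acts through an average over $\pi$ of an analytic function. Only the third draws a fresh mark at each jump, as the supOU model does.

(c) The following questions are not settled here:

- the subpolynomial factors in Theorems 3.1 and 3.7;
- whether the rate of Theorem 3.1 is attainable when $\nu$ is unknown;
- the exponents with a leverage term in (1.1), or for the supCOGARCH 3 with infinite jump activity.

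## 5 Proofs and auxiliary results

### 5.1 Conventions and auxiliary results

In Theorems 3.1 and 3.7 we may assume that $\Delta\to0$ and $n\le\Delta^{-\omega}$ for some fixed $\omega$. Indeed, the upper bounds are trivial if $\Delta>n^{-\varepsilon}$. For the lower bounds we may split each sampling interval into $\lceil n^\varepsilon\rceil$ parts. This does not increase the risk, and it changes the rates by a factor of at most $2n^\varepsilon$.

From now on put
$$\gamma=\Delta^\varepsilon,\qquad \ell=\log^2(1/\Delta),$$
with a new, arbitrarily small $\varepsilon>0$. As $1/\Delta\le n$, it suffices to prove the bounds up to factors $\gamma^{\pm C_0}$ with an absolute constant $C_0$. A quantity is *negligible* if it is $O(\Delta^p)$ for every $p$. The constants $c,C>0$ may change from line to line, but never depend on $\pi$, $T$ or $\Delta$.

**Proof of Proposition 3.4.** Let $p$ be a probability density and $(1+Q)p$ a signed density with integral one. Passing to its normalized positive part changes it in $L^1$ by at most
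$$2\int(1+Q)^-p\le2\int|Q|^kp.$$
We construct signed kernels and apply this correction.

(a) We may assume $v\le\sigma$. Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density, $H_l$ the Hermite polynomials, and $Z$ standard normal. Send $y$ to
$$\phi_\sigma(x)\sum_{l<k}\frac{y^{2l}}{l!\,\sigma^l\,\mathbb EZ^{2l}}H_l(x/\sigma).$$
For $y\sim N(0,v)$, the mean is the Taylor polynomial in $v$ of $\phi_\sigma(x-v)$. The remainder in $L^1$ and the mean of $\int|Q|^k\phi_\sigma$ are both $O((v/\sigma)^k)$.

(b) We may assume $v\ge\sigma$. Let $p_v$ be the $N(0,v)$ density. Then $\partial_v^lp_v(y)$ is $v^{-l}p_v(y)$ times a polynomial in $y^2/v$. Send $x>0$ to the real function
$$\sum_{l<k}\frac{(\mathrm i\sigma)^l\,\mathbb EZ^l}{l!}\,\partial_x^lp_x,$$
and treat $x\le0$ arbitrarily. For $x=v+\sigma Z$ we may restrict to $|x-v|\le v/2$, at a cost $O((\sigma/v)^k)$. On this event the correction is $O((\sigma/v)^k)$ too. Taylor expansion about $v$ shows that, up to an error of the same order, the mean output is
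$$\sum_{l<k}\frac{\sigma^l}{l!}\,\mathbb E(Z+\mathrm iZ')^l\,\partial_v^lp_v,$$
where $Z'$ is an independent copy of $Z$. By rotation invariance only the term $l=0$ remains. $\square$

All lower bounds use Le Cam's two-point argument. If the laws of the data under $\pi_+$ and $\pi_-$ differ by at most $1$ in norm, the risk is at least $\mathcal W(\pi_+,\pi_-)/4$. For $x_0\ge0$, $h>0$, $0<\rho\le1/2$ and $k\in\mathbb N$, put
$$\varpi_\pm=2^{-k}\sum_{i=0}^k\binom ki\big(1\pm(-1)^i\rho\big)\,\delta_{x_0+ih/k}.$$
A zigzag test function and the $\chi^2$ bound for the Kullback–Leibler divergence give
$$\mathcal W(\varpi_+,\varpi_-)\ge\rho h/k,\qquad \mathrm{KL}(\varpi_+,\varpi_-)\le8\rho^2. \tag{5.1}$$
The measure $\varpi_+-\varpi_-$ acts as a $k$-th difference. Hence the moments of order less than $k$ agree, and for a smooth family of laws $P_x$,
$$\Big\|\int P_x\,(\varpi_+-\varpi_-)(dx)\Big\|\le h^k\sup_{x_0\le x\le x_0+h}\|\partial_x^kP_x\|. \tag{5.2}$$
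We also use the elementary bound
$$\|N(m,v)-N(m',v')\|\le C\big(|m-m'|/\sqrt v+|v'/v-1|\big). \tag{5.3}$$

**Lemma 5.1.** *Let $m_j(z)$ and $v_j(z)$ be analytic on $|z|\le R$ and real for real $z$, with $v_j(0)>0$. Suppose that on this disc*
$$\sum_{j=1}^n\Big(\frac{|m_j(z)-m_j(0)|^2}{v_j(0)}+\Big|\frac{v_j(z)}{v_j(0)}-1\Big|^2\Big)\le\frac14 .$$
*Then $P_z=\bigotimes_jN(m_j(z),v_j(z))$ satisfies $\|\partial_z^kP_z\|\le C_kR^{-k}$ for real $|z|\le R/2$.*

**Proof.** The normal density with complex parameters $m,v$ has $L^1$ norm
$$(|v|/\operatorname{Re}v)^{1/2}\exp\big((\operatorname{Im}m)^2/(2\operatorname{Re}v)\big).$$
So the density of $P_z$ is bounded in $L^1$ on the disc, and Cauchy's formula applies. $\square$

### 5.2 Proofs for Section 3.1: upper bounds

Let $b=\alpha$ if $\alpha>0$, and let $b>0$ be arbitrarily small if $\alpha=0$. In both cases
$$\int(y\wedge x)\,\nu(dy)\le Cx^{1-b},\qquad x>0. \tag{5.4}$$
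In particular, the sizes of the points in a time set of measure $t$ add up to more than $x$ with probability at most $Ctx^{-b}$. Put
$$a_0=\Delta^{1/(2+b)},\qquad a_1=a_0^{(2-b)/(2+b)},\qquad \sigma=\gamma^{-1/2}.$$
By Proposition 3.4(a) and the moment bounds for $V$, we may assume that we observe
$$X_j=v_j+\sigma Z_j, \tag{5.5}$$
where the $Z_j$ are i.i.d. standard normal and independent of $V$. This costs $O(\Delta)$ in total variation, and hence in risk.

**The local statistics.** Fix a large odd $k$. Choose a multiple $w_0\asymp a_0^b$ of $\Delta$ and an odd integer $m$ with $mw_0\asymp a_1^b$. Then $m$ grows like a power of $1/\Delta$. We use three units of time.

- A *block* has length $w_0$.
- A *segment* consists of $2m$ blocks.
- A *window* consists of $2k+1$ segments and has length $w\asymp a_1^b$. Its segments are alternately called *nodes* and *gaps*, beginning and ending with a node.

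The interval $[0,T]$ contains $M\asymp T/w$ disjoint windows. In a window, let $U_l$ be the average of the $X_j$ over block $l$. Let $\operatorname{dist}(U)$ be the distance in maximum norm of $(U_l)$ from the polynomials in $l$ of degree less than $k$. Define
$$A_l=\sum_{q=0}^k(-1)^{k-q}\binom kqU_{l+4mq},\qquad 1\le l\le2m.$$
With $g(x)=1\wedge(x-1)^+$ and a level $u>0$, set
$$\chi_u=g\Big(\min_l\frac{A_l}u\Big)\,g\Big(5-\frac{\operatorname{dist}(U)}u\Big),\qquad \hat\lambda=\operatorname*{median}_{l\text{ odd}}\ \frac1{w_0}\log\frac{A_l}{A_{l+1}}.$$
Each term of the median is truncated to $[-1,2]$. We only need $\hat\lambda$ when $\chi_u>0$, and then $u\le A_l\le2^{k+2}u$ for all $l$. Both statistics are unchanged when a polynomial of degree less than $k$ is added to $U$.

**Removing the past.** Consider the window $(0,w]$. The $k$-th derivative of $t\mapsto\sum_{s_i\le w_0}y_ie^{-\lambda_i(t-s_i)}$ is at most $CV_{w_0}$ there. So this function is a polynomial of degree less than $k$ plus $O(w^kV_{w_0})$. By (5.3), deleting these remainders in all windows changes the law of (5.5) by $O(nw^k)$. This is $O(\Delta)$ for large $k$.

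We may therefore assume that the windows give i.i.d. statistics, computed from
$$U=\sum_{0<s_i\le w}y_i\,e(s_i,\lambda_i)+\zeta .$$
Here the $\zeta_l$ are i.i.d. centred normal, with standard deviation of order $\sigma a_0$. The vector $e(s,\lambda)$ consists of the block averages of $e^{-\lambda(t-s)}1_{\{t\ge s\}}$ if $s>w_0$, and of $-e^{-\lambda(t-s)}1_{\{t<s\}}$ if $s\le w_0$.

With $\tau(s)=\min\{1,s/w_0,(w-s)/w_0\}$, direct computation gives, for $\lambda\in[0,1]$,
$$|e_l|\le C\tau,\qquad|\partial_\lambda e_l|\le C\tau w,\qquad|\partial_\lambda(e_{l+1}-e_l)|\le C\tau w_0, \tag{5.6}$$
$$e_{l+1}(s,0)-e_l(s,0)=(1-|s/w_0-l|)^+. \tag{5.7}$$
At most two of the increments (5.7) are nonzero, and they add up to $\tau(s)$.

**The levels.** If $\alpha>0$, let $u_*=y_0/4$. If $\alpha=0$, let $u_*$ be as in Proposition 3.3. Let $j_*$ be the largest integer with $2^{j_*}a_1\gamma^{-2}\le u_*$. For $0\le j\le j_*$ put
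$$u_j=\begin{cases}2^ja_1\gamma^{-2}&\text{if }\alpha>0,\\ u_*&\text{if }\alpha=0,\end{cases}\qquad p_j=wu_j^{-b},\qquad \mu_j^\pi(f)=\mathbb E_\pi[\chi_{u_j}f(\hat\lambda)].$$

The next lemma is the key step. It says that the bias is small as a Lipschitz function of $\pi$.

**Lemma 5.2.** *There are numbers $N_j\asymp p_j$, not depending on $\pi$, and $c>0$ with the following property. If $|f|\le1$, $|f'|\le1$ and $|f''|\le2^j$, then for all $\pi,\pi'$,*
$$\big|\mu_j^\pi(f)-\mu_j^{\pi'}(f)-N_j(\pi(f)-\pi'(f))\big|\le p_j\Delta^c\,\mathcal W(\pi,\pi'), \tag{5.8}$$
$$\big|\mu_j^\pi(f)-N_j\pi(f)\big|\le p_j\Delta^c. \tag{5.9}$$
*The bound on $f''$ is not needed for (5.9).*

**Proof.** Write $u=u_j$, $p=p_j$, $\chi=\chi_u$ and $x=a_1/\gamma$. Then $x\le2^{-j}\gamma u$. Number the points of the window so that the values $z_i=y_i\tau(s_i)$ decrease, and put $\Sigma=\sum_iz_i$. If there is no point, add one of size zero.

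A superscript $0$ means that all marks are set to zero. Define
$$N_j=\mathbb E\chi^0,\qquad F=\chi f(\hat\lambda)-\chi^0f(\lambda_1).$$
Then $\mathbb E_\pi F=\mu_j^\pi(f)-N_j\pi(f)$. Given the times, the sizes and $\zeta$, let $L_i$ be the Lipschitz constant of $F$ in $\lambda_i\in[0,1]$, uniformly in the other marks. By coupling each mark optimally, we see that (5.8) and (5.9) follow from
$$\mathbb E\Big[\sup_{\text{marks}}|F|+\sum_iL_i\Big]\le p\Delta^c. \tag{5.10}$$

*Step 1: a general bound.* By (5.6), $|\partial_{\lambda_i}\chi|\le Cwz_i/u$. Suppose that $\chi>0$ and that the $l$-th term of the median is not truncated. Then $|A_l-A_{l+1}|\le Cw_0u$, so the derivative of this term in $\lambda_i$ is
$$\frac1{w_0}\Big(\frac{\partial(A_l-A_{l+1})}{A_l}+\frac{(A_{l+1}-A_l)\,\partial A_{l+1}}{A_lA_{l+1}}\Big)=O(z_i/u).$$
Hence $L_1\le C(1+z_1/u)$, and $L_i\le Cz_i/u$ for $i\ge2$.

*Step 2: the noise.* Put $\xi_l=(A_l^0-A_{l+1}^0)/w_0$ and
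$$\Omega_0=\Big\{\sum_i(z_i\wedge u)\le\ell u,\quad\max_l|\zeta_l|\le x,\quad\big|\operatorname*{median}_{l\text{ odd}}\xi_l\big|\le x\Big\}.$$
We claim that $\mathbb P(\Omega_0^c)$ is negligible. For the first condition, (5.4) gives $\mathbb E\exp(\sum_i(z_i\wedge u)/u)\le e^{Cp}\le C$. The second is a Gaussian tail bound.

By (5.7), the differences $U_{l+1}^0-U_l^0$ with $l$ odd are i.i.d. Hence so are the $\xi_l$ with $l$ odd, and they are symmetric because $k$ is odd. Their jump part is at most $Ca_0/w_0$ in modulus with probability at least $1/2$. Their Gaussian part has standard deviation of order $\sigma a_0/w_0$. So their density is at least $cw_0/(\sigma a_0)$ on $[-\sigma a_0/w_0,\sigma a_0/w_0]$. By Hoeffding's inequality, outside an event of negligible probability the modulus of the median is at most
$$\frac{\ell\sigma a_0}{w_0\sqrt m}\le C\ell\sigma a_1\le x.$$
This proves the claim. By Step 1 and the Cauchy–Schwarz inequality, $\Omega_0^c$ contributes negligibly to (5.10).

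*Step 3: which windows are selected.* On $\Omega_0$ we have $\Sigma\le\ell(u\vee z_1)$. Suppose in addition that $\chi>0$ for some choice of marks. From $A_l\ge u$ we get $\Sigma\ge cu$.

Moreover, $U$ is within $4u$ of a polynomial, which is thus bounded by $C(\Sigma+u)$ on the window. By equivalence of norms on polynomials of bounded degree, its increments from block to block are $O((\Sigma+u)/m)$. On the other hand, $U^0-\zeta$ has an increment of at least $z_1/2$, and $|U_l-U_l^0|\le Cw\Sigma$. Therefore
$$z_1\le Cu+C(w+1/m)\Sigma.$$
As $\ell(w+1/m)\to0$, this gives $z_1\le Cu$. So for a suitable $C_1$, the function $F$ vanishes identically on $\Omega_0\setminus\Omega_1$, where
$$\Omega_1=\{z_1\le C_1u,\ \Sigma\ge u/C_1\}.$$
By (5.4), $\mathbb P(\Omega_1)\le Cp$. On $\Omega_0\cap\Omega_1$ the integrand in (5.10) is at most $C\ell$.

*Step 4: one jump dominates.* Let $\Omega_2$ be the event that $\Sigma-z_1\le x$ and that $s_1$ is not in the first or last block of a node. By Mecke's formula and (5.4),
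$$\mathbb P(\Sigma\ge u/C_1,\ \Sigma-z_1>x)\le\frac Cu\,\mathbb E\sum_i(z_i\wedge u)1_{\{\Sigma-z_i>x\}}\le Cp\,\mathbb P(\Sigma>x)\le Cp\gamma^b.$$
A jump of size at least $cu$ falls into one of the excluded blocks with probability $O(p/m)$. Hence $\mathbb P(\Omega_1\setminus\Omega_2)\le Cp(\gamma^b+1/m)$.

*Step 5: the dominating jump.* Work on $\Omega_0\cap\Omega_1\cap\Omega_2$. Let $A_l'$ be $A_l$ without the contribution of the first point, so that $|A_l'|\le Cx$.

Suppose that $s_1$ lies in a node. The first point contributes to $A_1^0$ and $A_{2m}^0$ the amount $y_1$ times two consecutive tail sums of the coefficients $(-1)^{k-q}\binom kq$. One of these sums is nonpositive. Hence $\min_lA_l\le C(x+wu)<u$, and $F$ vanishes identically.

If $s_1$ lies in a gap, its contribution to $A_l$ is geometric in $l$ with ratio $e^{-\lambda_1w_0}$. So, where $\chi>0$,
$$\frac1{w_0}\log\frac{A_l}{A_{l+1}}=\lambda_1+\frac{\log(1+q_l)}{w_0},\qquad q_l=\frac{e^{-\lambda_1w_0}A_l'-A_{l+1}'}{A_{l+1}}=\frac{w_0(\xi_l+O(x))}{A_{l+1}}.$$
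The last equality uses (5.6) and the fact that the first point does not affect $\xi_l$. More than half of the odd $l$ have $\xi_l\le x$, and more than half have $\xi_l\ge-x$. Therefore
$$|\hat\lambda-\lambda_1|\le Cx/u\le C2^{-j}\gamma .$$

At an index attaining the median, $|q_l|\le Cw_0$ and $|\partial_{\lambda_1}q_l|\le Cw_0(x/u+w)$. Thus $\partial_{\lambda_1}\hat\lambda=1+O(\gamma+w)$ almost everywhere. We also have $|\chi-\chi^0|+|\partial_{\lambda_1}\chi|\le Cw$ and $|f'(\hat\lambda)-f'(\lambda_1)|\le C\gamma$. Hence
$$\sup|F|+L_1\le C(\gamma+w),\qquad\sum_{i\ge2}L_i\le Cx/u\le C\gamma.$$
Altogether the left side of (5.10) is at most $Cp\ell(\gamma^b+1/m+w)$, which proves (5.10). Only the bound on $L_1$ used $f''$.

*Step 6: the size of $N_j$.* Steps 2 and 3 give $N_j\le Cp$. Conversely, $\chi^0=1$ if the last gap contains a point of size in $[3u,4u]$, the other $z_i$ add up to at most $x$, and $\max_l|\zeta_l|\le x$. By Mecke's formula, this has probability at least $cw\,\nu([3u,4u])\ge cp$. $\square$

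**Proof of the upper bound in Theorem 3.1.** For a signed measure $\mu$, let $\|\mu\|_j$ be the $L^2(\mathbb R)$ norm of $t\mapsto\int_{x\le t}e^{-2^j(t-x)}\mu(dx)$. This is a Hilbert norm with $\|\delta_x\|_j^2=2^{-j-1}$. For Lipschitz $f$ with compact support,
$$|\mu(f)|\le\|2^jf-f'\|_{L^2}\,\|\mu\|_j. \tag{5.11}$$
Let $\hat\mu_j$ be the average of $\chi_{u_j}\delta_{\hat\lambda}$ over the $M$ windows. By independence and (5.9) with $f=1$,
$$N_j^{-1}\,\mathbb E_\pi\|\hat\mu_j-\mu_j^\pi\|_j\le C2^{-j/2}(Mp_j)^{-1/2}\le C2^{-j/2}T^{-1/2}u_j^{\alpha/2}. \tag{5.12}$$

Let $f$ be 1-Lipschitz on $[0,1]$ with $f(0)=0$. Extend it to a 1-Lipschitz function with support in $[0,2]$, and mollify it at the scales $2^{-j}$. Successive differences give $f=\sum_{j=0}^{j_*}f_j+O(2^{-j_*})$, where the $f_j$ have support in $[-1,3]$ and
$$|f_j|\le C2^{-j},\qquad|f_j'|\le C,\qquad|f_j''|\le C2^j.$$
Apply (5.8) and (5.11) to each $f_j$, and take the supremum over $f$. This yields
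$$\mathcal W(\pi,\pi')\le C\sum_{j=0}^{j_*}N_j^{-1}\|\mu_j^\pi-\mu_j^{\pi'}\|_j+C(j_*+1)\Delta^c\,\mathcal W(\pi,\pi')+C2^{-j_*}.$$
Since $j_*=O(\log(1/\Delta))$, the middle term can be absorbed into the left side.

Let $\hat\pi$ minimize $\pi'\mapsto\sum_jN_j^{-1}\|\hat\mu_j-\mu_j^{\pi'}\|_j$ over $\mathcal P$, up to an error $\Delta$. By separability the choice can be made measurably. The triangle inequality, (5.12) and $\alpha<1$ give
$$\mathbb E_\pi\mathcal W(\hat\pi,\pi)\le CT^{-1/2}(a_1\gamma^{-2})^{\alpha/2}+Ca_1\gamma^{-2}.$$
For $\alpha>0$ we have $a_1=\Delta^\theta$. For $\alpha=0$ the exponent of $a_1$ tends to $\theta=1/2$ as $b\downarrow0$. $\square$

**Proof of Proposition 3.3.** Use at most $\Delta^{-2}$ returns, and fix $b$ and a small $\varepsilon$. Let $\tilde\pi$ be $\hat\mu_0$, normalized and projected onto $[0,1]$; choose it arbitrarily if $\hat\mu_0=0$.

For 1-Lipschitz $f$ on $[-1,2]$ with $\pi(f)=0$, (5.9) and (5.11) give
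$$|\hat\mu_0(f)|\le Cp_0\Delta^c+C\|\hat\mu_0-\mu_0^\pi\|_0.$$
The same bound holds for $|\hat\mu_0(1)-N_0|$. Since the loss is bounded, the claim follows from (5.12) with $j=0$. $\square$

### 5.3 Proofs for Section 3.1: lower bounds

**Proof of the lower bound in Theorem 3.1 for $\alpha=0$.** Take $\pi_\pm=\varpi_\pm$ with $x_0=1/2$ and $h\le1/2$, and condition on all times and sizes. With probability tending to one, the following hold whatever the marks are.

- We have $V\ge ce^{-\ell}$ on $[0,T]$.
- The points before time $-8\ell$ contribute at most $e^{-2\ell}$ to $V$ on $[0,T]$.
- The interval $[-8\ell,T]$ contains at most $C(T+\ell)$ points, all of size at most $e^\ell$.

By (5.3), the marks before $-8\ell$ have a negligible effect. Now (5.1) with $h=1/2$ and $\rho=c(T+\ell)^{-1/2}$, together with Pinsker's inequality, gives $\mathcal R\ge c(T+\ell)^{-1/2}$.

Next, move the mark of one point $(s,y)$ in $[-8\ell,T]$ from $1/2$ to $1/2+z$, with $z$ complex and $|z|\le1/\ell$. For $t\ge s$ in $[0,T]$ we have $V_t\ge ye^{-(t-s)/2}\vee ce^{-\ell}$ at $z=0$. So the relative change of $V_t$ is at most
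$$C|z|\ell\,\big(1\wedge e^{C\ell-c(t-s)}\big)1_{\{t\ge s\}}. \tag{5.13}$$
The sum in Lemma 5.1 is thus $O(|z|^2\ell^3/\Delta)$, and the lemma applies with $R=\gamma\Delta^{1/2}$.

Take $h=\gamma R$ and $\rho=1/2$, and change the laws of the marks one at a time. By (5.2), the total cost is $O((T+\ell)\gamma^k)$, which tends to zero for large $k$. Hence $\mathcal R\ge c\gamma^2\Delta^{1/2}$. $\square$

For $\alpha>0$, a change of one mark can also be hidden in the other jumps. Let $a_0,a_1$ be as in Section 5.2 with $b=\alpha$.

Since all marks are at most one, $V_t$ is at least $e^{-2}$ times the sum of the sizes in $(\lfloor t\rfloor-1,\lfloor t\rfloor]$. A jump of size at least $e^2\gamma$ is missing from such an interval with probability at most $\exp(-c\gamma^{-\alpha})$. So $V\ge\gamma$ on $[0,T]$ outside an event of negligible probability. By Proposition 3.4(b), it suffices to prove the lower bound for the observations (5.5) with $\sigma=\gamma^2$.

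We take
$$\pi_\pm=\tfrac12\pi_0+\tfrac12\varpi_\pm,\qquad x_0=\tfrac12.$$
Here $\pi_0$ has a smooth density supported in $[1/2-c_0,1/2+c_0]$, whose logarithmic derivative has all moments, and $c_0$ is a small absolute constant. A rescaled multiple of $\exp(-1/(1-x^2))$ will do. Let $\psi$ be a density of the same kind on $[y_0/2,y_0]$.

The Poisson process splits into two independent halves: the *background*, with marks from $\pi_0$, and the *signal*, with marks from $\varpi_\pm$. By the lower bound on $\nu$, the background contains $2k$ independent Poisson processes, namely $k$ of each *type* $\iota\in\{0,1\}$, with intensities
$$ca_\iota^{-\alpha}\,ds\;a_\iota^{-1}\psi(y/a_\iota)\,dy\;\pi_0(d\lambda).$$

For type $\iota$, divide $I=[-1,T]$ into cells of length $w_\iota\asymp\ell a_\iota^\alpha$. Outside an event of negligible probability, each process has a point in each of its cells. Select the first one. Condition on the whole background except for the sizes of the selected points of type 0 and the marks of the selected points of type 1.

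Form $k$ groups, each consisting of one process of each type and an independent $N(0,\sigma^2/k)$ noise. Let $Q_1,\dots,Q_k$ be the conditional laws of the contributions to $X$ of the selected points and the noise in each group. Write $[f]\in\mathbb R^n$ for the averages of a function $f$ over the sampling intervals, and put $D=d/dt+1/2$.

**Lemma 5.3.** *Suppose that $f$ vanishes on $(-\infty,-1)$ and that $D^2f$ is a finite measure on $I$. Then the derivative of each of $Q_1,\dots,Q_k$ in the direction $[f]$ has norm at most $\Gamma\|D^2f\|$, where $\Gamma=\gamma^{-3}/a_1$.*

**Proof.** Assume $\|D^2f\|=1$. All functions and norms are taken on $I$. We write $f$ as a change of marks, plus a change of sizes, plus a small remainder.

For the selected point of type 1 in the cell $I_i$, put $g_i(t)=(t-s_i)^+e^{-\lambda_i(t-s_i)}$. Then $D^2g_i=\delta_{s_i}+k_i$, where $\|k_i\|_{L^1}\le Cc_0\le1/2$ and $\|\partial_{\lambda_i}k_i\|_{L^1}\le C$. By contraction, the equation
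$$\mathfrak m+\sum_i\mathfrak m(I_i)k_i=D^2f$$
has a solution $\mathfrak m$ with $\|\mathfrak m\|\le2$. Put $d_i=\mathfrak m(I_i)$, so that $\sum_i|d_i|\le2$. Differentiating the equation gives $|\partial_{\lambda_i}d_i|\le C|d_i|$.

The function $f_1=f-\sum_id_ig_i$ satisfies $D^2f_1=\mathfrak m-\sum_i\mathfrak m(I_i)\delta_{s_i}$. The fundamental solution $E_s(t)=e^{-(t-s)/2}1_{\{t\ge s\}}$ of $D$ obeys $\|E_s-E_{s'}\|_{L^2}\le C|s-s'|^{1/2}$. Hence $\|Df_1\|_{L^2}\le Cw_1^{1/2}$.

For the selected point of type 0 in the cell $I_i'$, with time $s_i'$ and mark $\lambda_i'$, put $e_i(t)=e^{-\lambda_i'(t-s_i')}1_{\{t\ge s_i'\}}$. Then $De_i=\delta_{s_i'}+(1/2-\lambda_i')e_i$. Solve
$$\phi+\sum_i\Big(\int_{I_i'}\phi\Big)(1/2-\lambda_i')e_i=Df_1$$
in $L^2$. The operator given by the sum is dominated by convolution with $Cc_0e^{-|t|/3}$, so its norm is at most $1/2$. Thus $\|\phi\|_{L^2}\le Cw_1^{1/2}$.

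Put $b_i=\int_{I_i'}\phi$ and $f_0=f_1-\sum_ib_ie_i$. Then $Df_0=\phi-\sum_ib_i\delta_{s_i'}$. Its primitive $\Phi$ vanishes at the ends of each cell, so $\|\Phi\|_{L^2}\le Cw_0\|\phi\|_{L^2}$. Since $f_0=\Phi-\frac12E_0*\Phi$, we obtain
$$f=\sum_id_ig_i+\sum_ib_ie_i+f_0,\qquad\sum_ib_i^2\le Cw_0w_1,\qquad\|f_0\|_{L^2}\le Cw_0w_1^{1/2}.$$
All coefficients, and $f_0$, depend on the unconditioned variables only through the marks of type 1.

Let $X'$ be the contribution of the group, and let $F$ be a smooth test function with $|F|\le1$. Then
$$\partial_{\lambda_i}X'=-y_i[g_i]\ \text{ with } y_i\asymp a_1,\qquad \partial_{y_i'}X'=[e_i].$$
In $\mathbb E\,\nabla F(X')\cdot[f]$, integrate the three parts of $f$ by parts in the marks, the sizes and the Gaussian noise, respectively.

The maximum modulus of the polynomially many scores of the marks has mean $O(1/\gamma)$. Given the marks, the scores of the sizes are independent and centred, with variance $O(a_0^{-2})$. Also $|[f_0]|\le\Delta^{-1/2}\|f_0\|_{L^2}$. Therefore
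$$|\mathbb E\,\nabla F(X')\cdot[f]|\le C\Big(\frac1{\gamma a_1}+\frac{(w_0w_1)^{1/2}}{a_0}+\frac{w_0w_1^{1/2}}{\sigma\Delta^{1/2}}\Big)\le\frac C{a_1}\Big(\frac1\gamma+\ell+\frac{\ell^{3/2}}{\gamma^2}\Big)\le\Gamma .$$
Here we used $\Delta=a_0^{2+\alpha}$ and $a_1^{2+\alpha}=a_0^{2-\alpha}$. $\square$

**Proof of the lower bound in Theorem 3.1 for $\alpha>0$.** Condition also on the times and sizes of the signal points. Fix a signal point $(s,y)$, give the other signal points independent marks with arbitrary laws, and let $P_\lambda$ be the law of $X$ when this point has mark $\lambda\in[1/2,1]$. Then $P_\lambda$ is a shift of a fixed law that has $Q_1*\dots*Q_k$ as a convolution factor.

For $1\le q\le k$, the function $\partial_\lambda^qe^{-\lambda(t-s)}1_{\{t\ge s\}}$ satisfies the assumption of Lemma 5.3, with $\|D^2f\|\le Ce^{-s^-/4}$ and $s^-=\max(-s,0)$. If $s<-1$, we first multiply it by a smooth cutoff that vanishes up to $-1$ and equals one from $0$ on.

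In a mixed derivative of order at most $k$, each derivative can be placed on a different factor $Q_i$. The chain rule thus gives
$$\|\partial_\lambda^kP_\lambda\|\le C\sum_{q=1}^k\big(y\Gamma e^{-s^-/4}\big)^q. \tag{5.14}$$

Let $h\le\gamma$ and $y_*=\gamma/(h\Gamma)$. We change the laws of the signal marks from $\varpi_+$ to $\varpi_-$ in three groups. In the first two we do so one point at a time, using (5.2) and (5.14). Infinitely many changes are allowed because the total variation norm is lower semicontinuous.

1. The points with $s<-\ell$ have expected total cost $O(\Gamma^ke^{-\ell/4})$, which is negligible.
2. A point with $s\in[-\ell,T]$ and $y\le y_*$ costs at most $Cy\Gamma\gamma^k$. The expected total is $O((T+\ell)\Gamma\gamma^k)$, which tends to zero for large $k$.
3. By (5.1) and Pinsker's inequality, the remaining points have expected cost at most $C\rho\,\big((T+\ell)\nu((y_*,\infty))\big)^{1/2}$.

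First choose $h=\gamma$, so that $y_*=\gamma^3a_1$, and take $\rho=c(T+\ell)^{-1/2}y_*^{\alpha/2}$. This gives $\mathcal R\ge\gamma^3T^{-1/2}a_1^{\alpha/2}$.

Then choose $h=\gamma^5a_1$ and $\rho=1/2$. Now $y_*=1/\gamma$, and the third cost is negligible because $\nu$ has all moments. This gives $\mathcal R\ge c\gamma^5a_1$. As $a_1=\Delta^\theta$, the proof is complete. $\square$

### 5.4 Proofs for Section 3.2

Given the jumps and marks, $Y_j$ is normal with mean $\int(\bar V_{t-})^{1/2}dJ_t$ and variance $\int\bar V_t\,dt$. Both integrals extend over the $j$-th sampling interval.

**Proof of Theorem 3.5.** For small $\varphi$, the variance of $V_0^\varphi$ is bounded, and its mean is the strictly increasing function $m(\varphi)=\beta/(\eta-\varphi\mathbb ES_1)$; see [4, Section 2.2]. Choose small $\varphi'<\varphi<\varphi''$ with $2m(\varphi)=m(\varphi')+m(\varphi'')$.

Approximate $\delta_\varphi$ and $(\delta_{\varphi'}+\delta_{\varphi''})/2$ by uniform laws on $N$ distinct points of $[0,\varphi'']$. In both cases $\bar V_t^{(1)}\to m(\varphi)$ in $L^2$ as $N\to\infty$, uniformly in $t$. Hence the conditional means and variances of the returns converge in probability to those of $m(\varphi)^{1/2}L$. By (5.3), for fixed $n$ and $\Delta$ the two laws of the data have the same limit in total variation. The Wasserstein distance tends to $(\varphi''-\varphi')/2$. $\square$

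**Proof of the lower bound in Theorem 3.6.** Take $\pi_\pm=\varpi_\pm$ with $x_0=0$, $h=\bar\varphi/2$ and $\rho=1/2$. By the power series (2.1), the two volatilities differ by at most $2^{-k}V^{\bar\varphi}$.

By (2.3), with probability tending to one, $\sup_{[0,T]}V^{\bar\varphi}$ and the variation of $J$ on $[0,T]$ are bounded by a fixed power of $n$. For $k=\lceil C\log n\rceil$ with $C$ large, (5.3) shows that the distance between the laws of the data tends to zero. Now use (5.1). $\square$

**Proof of the lower bound in Theorem 3.7.** Take $\pi_\pm=\varpi_\pm$ with $x_0=\varphi_0=\bar\varphi/2$ and $h\le\varphi_0$, and condition on $J$. By (2.3), outside an event of negligible probability the following hold.

- We have $V^{\bar\varphi}\le e^\ell$ on $[-\ell,T]$.
- The jumps before $-\ell$ contribute at most $e^{-\eta\ell/2}$ to $\bar V^{(3)}$ on $[0,T]$.
- On each unit interval in $[0,T]$, both $\prod(1+\bar\varphi y_i)$ and the variation of $J$ are at most $\gamma^{-1/2}$.

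By (5.3) we may set the marks before $-\ell$ equal to $\varphi_0$. As in Section 5.3, (5.1) gives $\mathcal R^{(3)}\ge c(T+\ell)^{-1/2}$.

For $s\in[-\ell,T]$, the function $q(\varphi)=\varphi V^\varphi_{s-}$ is a power series with nonnegative coefficients. So $\log q$ is convex in $\log\varphi$. Moreover, $q(\bar\varphi)/q(\varphi_0)\le Ce^\ell$. For complex $|z|\le1/\ell$ this implies
$$|q(\varphi_0+z)-q(\varphi_0)|\le q(\varphi_0+|z|)-q(\varphi_0)\le C|z|\ell\,q(\varphi_0).$$

Let $R=\gamma\Delta^{1/2}$, $h=\gamma R$ and $\rho=1/2$. For marks in $[\varphi_0,\varphi_0+h]$ we then have $V^{\varphi_0}\le\bar V^{(3)}\le2V^{\varphi_0}$. Hence $\bar V^{(3)}$ varies by a factor $O(\gamma^{-1/2})$ within each sampling interval. When one mark moves from $\varphi_0$ to $\varphi_0+z$, its relative change is bounded by (5.13).

The sum in Lemma 5.1, including the terms for the means, is therefore $O(|z|^2\ell^3\gamma^{-3/2}/\Delta)$. So the lemma applies with radius $R$. Changing the $O(T+\ell)$ marks one at a time costs $O((T+\ell)\gamma^k)$, and we get $\mathcal R^{(3)}\ge c\gamma^2\Delta^{1/2}$. $\square$

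For the two upper bounds we reconstruct the curve $\varphi\mapsto V_t^\varphi$ from the returns. Let $\bar V$ be $\bar V^{(2)}$ or $\bar V^{(3)}$. We write $\mathfrak e$ for any quantity $\Delta^{1/2}\gamma^{-C_0}$ with an absolute constant $C_0$.

Divide $[0,T]$ into $M\asymp T/\ell$ *periods*, and describe each in local time as $[-\ell,2]$. All lengths of time are rounded to multiples of $\Delta$. Call a sampling interval *flagged* if $|Y_j|>\Delta^{1/2}/\gamma$.

A period is *regular* if it has the following properties.

1. The jumps of $J$ have moduli in $[\Delta^{1/2}\gamma^{-3},\gamma^{-1/4}]$. Their times are more than $\Delta^{1/2}$ away from each other and from $0$.
2. The standardized Brownian parts of the returns are at most $\ell$ in modulus. Among any $\lceil\ell\rceil$ consecutive ones, three are at least $1$ in modulus.
3. On each jump-free grid interval of length $\gamma/2$, we have $|\sum Y_j^2-\int\bar V\,dt|\le\ell\Delta^{1/2}\sup\bar V$.
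4. Throughout the period, $V^{\bar\varphi}-V^{\bar\varphi,\ell}\le\Delta$.

Property 1 fails with probability at most $\mathfrak e$, since the jump density is bounded and has all moments. The others fail with negligible probability, by conditional normality and (2.3).

A period is *clear* if its flagged intervals in $[-\ell,0]$ are at least $\gamma$ away from each other and from $-\ell$ and $0$. This can be read from the data.

A period is *calm* if the jumps in $[-\ell,0]$ are separated in the same way by $2\gamma$, and $V^{\bar\varphi,\ell}\le\gamma^{-1/4}$ on $[-\ell,0]$. By (2.3), a period is calm with probability at least $1-\Delta^c$.

**Lemma 5.4.** *In a regular and clear period, the returns in $[-\ell,0]$ determine estimates of $\bar V_0$ and of all $V_0^\varphi$, $\varphi\le\bar\varphi$, with relative error at most $\mathfrak e$. A regular and calm period is clear, and its flagged intervals in $[-\ell,0]$ are exactly those containing a jump.*

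**Proof.** Let the period be regular and clear. If $\bar V$ exceeded $\gamma^{-3}$ on $[-\ell,0]$, then by (2.2) it would do so at $-\ell$ or at a jump. By properties 1 and 2, two of the next $\lceil\ell\rceil$ intervals would be flagged, which is impossible. So $\bar V\le\gamma^{-3}$. By the same properties, every jump is then flagged.

Each flagged interval, and the time $0$, is thus preceded by a jump-free stretch of length $\gamma/2$. Property 3 and (2.2) give $\bar V$ at the end of that stretch with error $\mathfrak e$. Dividing a flagged $Y_j^2$ by this estimate gives the increment of $S$ over the interval with error $\mathfrak e$. This also holds when the increment is zero.

Place these increments at the right ends of their intervals, and insert them into (2.1), with the integral starting at $-\ell$. There are $O(\ell/\gamma)$ of them, so the integrand has relative error $\mathfrak e$ outside the flagged intervals. The flagged intervals carry a fraction $O(\Delta/\gamma)$ of both the true and the estimated integral, as comparison with the preceding stretches shows. Property 4 controls the truncation at $-\ell$.

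In a regular and calm period, $\bar V\le2\gamma^{-1/4}$ on $[-\ell,0]$. The last assertion follows from properties 1 and 2. $\square$

**Proof of the upper bound in Theorem 3.7.** We may assume $T\ge2\ell$. Accept a period if

(i) it is clear and the estimate of $V_0^{\bar\varphi}$ is at most $2\gamma^{-1/4}$, and

(ii) exactly one interval in $(0,2]$ is flagged, it lies in $(0,1]$, and its return exceeds $\gamma$ in modulus.

Let $E$ be the event that (i) holds, that $J$ has exactly one jump in $(0,2]$, that this jump lies in $(0,1]$, and that the corresponding jump of $G$ exceeds $\gamma$ in modulus.

Consider a regular period satisfying (i). Then $\bar V\le C\gamma^{-3/4}$ from time $0$ until the second jump after $0$, and $\bar V\le C\gamma^{-5/4}$ until the third. So the first two jumps in $(0,2]$, if present, are flagged, and there is no false flag before the second.

Acceptance therefore coincides with $E$, unless the period is irregular or the modulus of the jump of $G$ is within $\Delta^{1/2}/\gamma$ of $\gamma$. Call such periods *exceptional*. Since the jump density is bounded and $\bar V\ge\beta/\eta$, a period is exceptional with probability at most $\mathfrak e$.

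In an accepted, non-exceptional period, let $(s,y,\varphi)$ be the jump in $(0,1]$. Then $y\ge\gamma^3$. Lemma 5.4, (2.2) and property 3 give $y$, the curve $V_{s-}^{\,\cdot}$, and
$$\bar V_s-\bar V_{s-}=\varphi V^\varphi_{s-}y$$
with error $\mathfrak e$. Let $\hat\varphi\in[0,\bar\varphi]$ fit the estimated version of this equation best. Since $\partial_\varphi(\varphi V^\varphi)\ge\beta/\eta$, we get $|\hat\varphi-\varphi|\le\mathfrak e$. Let $\hat\pi$ be the empirical measure of the values $\hat\varphi$ from all accepted periods.

Let $E_i$ be the event $E$ for period $i$, and let $\varphi_{(i)}$ be the mark of the first jump after its local time $0$. On $E_i$, this mark has law $\pi$, conditionally on $L$ and on all earlier marks. The terms $1_{E_i}(\delta_{\varphi_{(i)}}-\pi)$ are thus martingale differences. So the distribution function of their sum has expected $L^1[0,\bar\varphi]$ norm $O(\sqrt M)$.

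It remains to count the accepted periods. Consider the event that a period is calm and that $J$ has exactly one jump in $(0,2]$, which lies in $(0,1]$ and exceeds a small constant in modulus. These events are 1-dependent and have probability at least $c$. In regular periods they imply $E$. By the inequalities of Chebyshev and Markov, at least $cM$ periods are accepted, except with probability $O(1/M+\mathfrak e)$. Altogether
$$\mathbb E_\pi\mathcal W(\hat\pi,\pi)\le C(\ell/T)^{1/2}+\mathfrak e. \qquad\square$$

**Proof of the upper bound in Theorem 3.6.** By assumption, $T$ and $1/\Delta$ are at least fixed powers of $n$. Choose $\gamma$ so that $\mathfrak e\le\Delta^{1/3}$. We first estimate
$$\Theta_\pi(x)=\int\frac{\beta}{\eta-x\varphi\,\mathbb ES_1}\,\pi(d\varphi),\qquad0\le x\le x_*,$$
where $x_*>0$ is small.

Let $\varrho$ be the jump rate of $J$, and let $N$ be the number of jumps in $(-H,0]$. The density $x^Ne^{(1-x)\varrho H}$ multiplies the jump rate on $(-H,0]$ by $x$. Write $\mathbb E^x$ for the corresponding expectation, and put $V'=\int V_0^{\varphi,H}\pi(d\varphi)$.

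From (2.1), for $x\le x_*$ we have $\mathbb E^xV'=\Theta_\pi(x)+O(e^{-cH})$ and $\mathbb E^x(V')^2\le C$. Removing jumps decreases $\bar V_0^{(2)}-V'$, so (2.3) gives $\mathbb E^x(\bar V_0^{(2)}-V')^\kappa\le Ce^{-cH}$. For a small $c_1>0$ it follows that
$$\mathbb E\big[(\bar V_0^{(2)}\wedge e^{c_1H})\,x^Ne^{(1-x)\varrho H}\big]=\Theta_\pi(x)+O(e^{-cH}).$$

Take $H=c_2\log n$. The variable in brackets is at most $n^{Cc_2}$. Up to a negligible error in mean, it depends only on the jumps in its own period. By Lemma 5.4, we know $N$ exactly and $\bar V^{(2)}_0$ up to $\mathfrak e$, except with probability $O(\Delta^c)$, where $c$ does not depend on $c_2$.

For small $c_2$, averaging over the periods therefore estimates $\Theta_\pi$ with expected $L^1[0,x_*]$ error $O(n^{-c})$. Let $\Theta_{\hat\pi}$ be closest to this estimate in $L^1[0,x_*]$. With probability $1-O(n^{-c})$, it is within $O(n^{-c})$ of $\Theta_\pi$.

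The difference $\Theta_{\hat\pi}-\Theta_\pi$ is analytic and uniformly bounded on the disc $|x|<2x_*$. Since its derivative is bounded on $[0,x_*]$, it is uniformly $O(n^{-c})$ there. By the two-constants theorem, it is also $O(n^{-c})$ on $|x|\le x_*$, with a smaller $c$. By Cauchy's estimates, the $q$-th moments of $\hat\pi$ and $\pi$ differ by at most $C^qn^{-c}$.

By Jackson's theorem, a 1-Lipschitz function on $[0,\bar\varphi]$ vanishing at $0$ is within $C/k$ of a polynomial of degree $k$ with coefficients at most $C^k$. Hence
$$\mathcal W(\hat\pi,\pi)\le C/k+C^kn^{-c}.$$
Taking $k$ to be a small multiple of $\log n$ finishes the proof. $\square$
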